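\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmone}{Theorem [1]}
\newtheorem*{thmtwo}{Theorem [2]}
\newtheorem*{thmthree}{Theorem [3]}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Isotriviality of irrational pencils\\ on surfaces with $p_g=q=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
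\maketitle

\begin{abstract}
Zucconi's isotriviality theorem for irrational pencils on surfaces with
$p_g=q=2$ is false as stated. We give a short counterexample in every genus
$g>2$ and a short computer-free proof of the corrected classification of
isotrivial pencils. We then determine the surfaces for which the original
statement holds.
\end{abstract}

\begin{center}{\bf INTRODUCTION}\end{center}

Let $S$ be a minimal complex surface of general type with $p_g=q=2$, and assume
that it is of Albanese general type, that is, its Albanese morphism is
surjective. An irrational pencil on $S$ is a morphism $f:S\to B$ with connected
fibres onto a smooth curve of positive genus. The curve $B$ is elliptic, since
otherwise all the $1$-forms of $S$ would come from $B$. The genus of the pencil
is that of its smooth fibres, and the pencil is isotrivial if these are all
isomorphic. The two main theorems of Zucconi \cite{Z} assert the following.
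\begin{itemize}
\item[(Z1)] On such a surface, an irrational pencil of genus $g>2$ is always
isotrivial.
\item[(Z2)] The surfaces which carry an isotrivial irrational pencil of genus
$g>2$ are the quotients $(C_1\times C_2)/(\ZZ/2)^2$, where each $C_i$ has genus
$3$ and elliptic quotient. Their general canonical curve has genus $9$, and is
a smoothing of two curves of genus $3$ meeting in four points.
\end{itemize}

\emph{Neither statement can be proved at full strength, because both are
false.} Penegini \cite{Pe} found the cases missing from (Z2) and gave the
correct list. Penegini and Polizzi \cite{PP} disproved (Z1) with pencils of
unbounded genus. In this paper we give simpler proofs of these two corrections,
and we find how much of (Z1) is true. We start from the negative result.

\begin{thmone}
For every $g>2$ there is a surface $S$ as above, with $K_S^2=4$, which has a
non-isotrivial irrational pencil of genus $g$.
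\end{thmone}

The example is a variant of one in \cite{PP}. The tool used in that paper to
exclude isotriviality is a numerical theorem of Polizzi \cite{Po}; here we just
write down the branch points of the fibres. Our main task is to prove the
correct form of (Z2), which is due to Penegini.

\begin{thmtwo}
The surfaces $S$ as above which have an isotrivial irrational pencil are
exactly the minimal resolutions of the diagonal quotients
$T=(C_1\times C_2)/G$, where $C_i\to E_i$ are Galois coverings of elliptic
curves whose group $G$ and branching orders appear in the following table. In
row $2$ we require that no involution has fixed points on both curves.
{\rm
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
 & G & C_1\to E_1 & C_2\to E_2 & g(C_1),\,g(C_2) & \mathrm{Sing}\,T & K_S^2\\
\hline
1 & \ZZ/2     & (2,2) & (2,2) & 2,\,2 & \text{4 nodes} & 4\\
2 & (\ZZ/2)^2 & (2,2) & (2,2) & 3,\,3 & \text{none}    & 8\\
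3 & \cS_3     & (3)   & (2,2) & 3,\,4 & \text{none}    & 8\\
4 & \cD_4     & (2)   & (2,2) & 3,\,5 & \text{none}    & 8\\
5 & \cD_4     & (2)   & (2)   & 3,\,3 & \text{4 nodes} & 4\\
6 & \cQ_8     & (2)   & (2)   & 3,\,3 & \text{4 nodes} & 4\\
7 & \cS_3     & (3)   & (3)   & 3,\,3 & \frac13(1,1)+\frac13(1,2) & 5\\
8 & \cA_4     & (2)   & (2)   & 4,\,4 & \text{2 nodes} & 6\\ \hline
\end{array}
\]}%
All the rows occur. Every isotrivial irrational pencil is a projection
$S\to E_i$ for such a presentation, and so has genus at most $5$. In row $2$
the general canonical curve is smooth of genus $9$, and it specializes to two
smooth curves of genus $3$ meeting transversally in four points.
\end{thmtwo}

Here $\cD_4$ and $\cQ_8$ are the dihedral and quaternion groups of order $8$.
Zucconi's surfaces are those of row $2$.

The argument of \cite{Z} rests on a table of group actions on curves of genus
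at most $5$. The classification in \cite{Pe} treats free and non-free actions
separately, works through branching data and generating vectors, and is
completed with a GAP4 program. (It also counts the components of these families
in the moduli space, which we do not do.) Our proof needs no preliminary bound
on the genus, on $K_S^2$ or on the singularities, and no list of group actions.

The idea is that the condition $p_g=2$ allows the $1$-forms of $C_1$ and $C_2$
to share only one non-trivial irreducible representation. For abelian groups
this is in \cite[Lemma 2.1]{Z}; Commelin and Penegini \cite{CP} decompose the
invariant cohomology, by computer, for the groups already in the table. What we
add is that, over an elliptic base, the Chevalley--Weil formula forces
\emph{every} irreducible representation of dimension $>1$ to occur on
\emph{both} curves. So $G$ has at most one such representation, and a trace
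estimate gives $|G|\le 12$. The groups with a single non-linear irreducible
character were classified by Seitz \cite{Sei}. We use only the standard
computation of that character, and not his theorem.

Finally we return to (Z1). Part $i)$ below gives a condition on a pencil which
does imply isotriviality. Part $ii)$ identifies all the surfaces on which (Z1)
is true and not vacuous.

\begin{thmthree}
Let $S$ be as above, and let $f$ be an irrational pencil of genus $g>2$ on $S$.
\begin{itemize}
\item[$i)$] If $f$ has at least two multiple fibres, or if it has one and
$g>3$, then $f$ is isotrivial.
\item[$ii)$] All the irrational pencils of genus $>2$ on $S$ are isotrivial if
and only if $S$ belongs to one of the rows $2$--$8$, with $E_1$ not isogenous
to $E_2$.
\end{itemize}
\end{thmthree}

In particular (Z1) fails on the very surfaces of (Z2) when $E_1=E_2$. Our
proofs use no result of \cite{Z}, \cite{Pe} or \cite{PP}. The last section of
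\cite{Z}, on surfaces whose Albanese image is a curve, is independent of (Z1)
and (Z2) and is not discussed here.

\section{Proof of theorem [1]}

Let $u:E_1\to E_2$ be an isogeny of elliptic curves of degree $g-2$, and choose
$a_i\in E_i$ with $2a_i\ne0$. On $A=E_1\times E_2$ consider the principal
polarization $\Theta=\{0\}\times E_2+E_1\times\{0\}$ and the nodal curve
\[
D=\{\pm a_1\}\times E_2+E_1\times\{\pm a_2\}\in|2\Theta| .
\]
Let $\varphi:S\to A$ be the minimal resolution of the double cover defined by
$D$ and $\cO_A(\Theta)$. The double cover formulas \cite[V.22]{BHPV} give
\[
K_S=\varphi^*\Theta,\qquad h^i(\cO_S)=h^i(\cO_A)+h^i(\cO_A(-\Theta)).
\]
Thus $S$ is minimal of general type with $K_S^2=4$ and $p_g=q=2$. It is of
Albanese general type because it dominates $A$. Define $\pi:A\to E_2$ by
$\pi(x,y)=y-u(x)$.

\begin{proposition}
The morphism $f=\pi\circ\varphi$ is a non-isotrivial pencil of genus $g$.
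\end{proposition}

\begin{proof}
The coordinate $x$ identifies $\pi^{-1}(t)$ with $E_1$. For all but finitely
many $t$, the curve $D$ meets it transversally in the set of $2g-2$ points
\[
\Delta_t=\{\pm a_1\}\cup u^{-1}(a_2-t)\cup u^{-1}(-a_2-t).
\]
The fibre $F_t$ of $f$ is then a double cover of $E_1$ branched on $\Delta_t$,
so it is smooth and connected of genus $g$.

Suppose that these fibres are all isomorphic. A curve of genus $g\ge2$ has
finitely many involutions, and $E_1$ has finitely many automorphisms modulo
translations. Hence, up to translation, there are finitely many sets
$\Delta_t$. The differences of two points of $\Delta_t$ therefore lie in a
finite set independent of $t$. But for $x\in u^{-1}(a_2-t)$ we have
$u(x-a_1)=a_2-u(a_1)-t$, which takes infinitely many values.
\end{proof}

This proves theorem [1].

\begin{remark}
Here $f_*\omega_S=\cO_{E_2}\oplus\pi_*\cO_A(\Theta)$. The section of the second
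summand vanishes nowhere, because $\Theta$ contains no fibre of $\pi$. So it
spans a trivial line subbundle, whereas the proof of \cite[Lemma 1.1]{Z} takes
this subbundle to have positive degree. This is the gap pointed out in
\cite{PP}.
\end{remark}

\section{Proof of theorem [2]}

We use two general facts. First, an isotrivial fibration over $B$ whose fibre
$C_2$ has genus $\ge2$ is birationally equivalent to a projection
\[
T=(C_1\times C_2)/G\longrightarrow C_1/G=B,
\]
where the finite group $G$ acts faithfully on both curves and diagonally on
their product \cite{Ser}. Second, the holomorphic forms on a resolution of $T$
are the $G$-invariant holomorphic forms on $C_1\times C_2$ \cite{Fr}. Thus
\begin{equation}\label{forms}
q=g(C_1/G)+g(C_2/G),\qquad
p_g=\dim\bigl(H^0(\Omega^1_{C_1})\otimes H^0(\Omega^1_{C_2})\bigr)^G .
\end{equation}
In our case $q=2$ and $B$ is elliptic, so both curves $E_i=C_i/G$ are elliptic.
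We have to decide when $p_g=2$.

Let $C\to E$ be a connected Galois covering of an elliptic curve, with group
$G$ and with $s$ branch points, of orders $m_1,\dots,m_s$. Write
$e(t)=\exp(2\pi\sqrt{-1}\,t)$. Over the $j$-th branch point choose a point of
$C$, and let $c_j$ be the generator of its stabilizer which acts on the tangent
line by $e(1/m_j)$. For suitable choices there are $\alpha,\beta\in G$ with
\begin{equation}\label{riemann}
G=\langle\alpha,\beta,c_1,\dots,c_s\rangle,\qquad
[\alpha,\beta]\,c_1\cdots c_s=1 .
\end{equation}
Conversely, by the Riemann existence theorem, every such system with all
$c_j\ne1$ comes from a covering of $E$. Let $N$ be the normal subgroup
generated by the $c_j$, and let $G'$ be the commutator subgroup. By
(\ref{riemann}),
\begin{equation}\label{comm}
G'\subset N,\qquad\text{and}\qquad N=G'\ \text{ if }\ s=1 .
\end{equation}

\begin{lemma}\label{cw}
Let $\rho$ be a non-trivial irreducible representation of $G$, and let
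$\mu(\rho)$ be its multiplicity in $H^0(\Omega^1_C)$. Then $\mu(\rho)>0$ if and
only if $\rho$ is non-trivial on $N$. If $\rho\cong\bar\rho$, then
$2\mu(\rho)=\sum_j\rk(\rho(c_j)-1)$.
\end{lemma}

\begin{proof}
For a matrix with eigenvalues $e(t_1),\dots,e(t_d)$, where $0\le t_l<1$, put
$\age=\sum t_l$. Over an elliptic base the Chevalley--Weil formula \cite{CW}
reads
\[
\mu(\rho)=\sum_j\age\rho(c_j).
\]
Both claims follow, since only the identity has age $0$, and since
$\age\rho(c)+\age\bar\rho(c)=\rk(\rho(c)-1)$.

We recall why the formula holds. The local equivariant holomorphic maps from
$C$ to the space $V$ of $\rho$ form a vector bundle $\cV$ on $E$. At the $j$-th
branch point it has the basis $z^{m_jt_l}v_l$, where the $v_l$ are eigenvectors
of $\rho(c_j)$ and $z$ is a coordinate on $C$ which linearizes $c_j$. So
$\deg\cV=-\sum_j\age\rho(c_j)$. Moreover $H^0(\cV)=V^G=0$, and
$H^1(\cV)=\Hom_G(H^0(\Omega^1_C),V)$ by Serre duality on $C$. Now apply
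Riemann--Roch on $E$.
\end{proof}

We write $N_i$ and $\mu_i$ for the data of $C_i\to E_i$.

\begin{lemma}\label{crit}
A resolution of $T$ has $p_g=2$ if and only if the following hold.
\begin{itemize}
\item[$(a)$] Exactly one irreducible representation $\rho$ of $G$ is
non-trivial on both $N_1$ and $N_2$.
\item[$(b)$] For each of the two coverings $\sum_jk(c_j)=2$, where
$k(c)=\rk(\rho(c)-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{forms}), $p_g=1+\sum_{\rho\ne1}\mu_1(\rho)\mu_2(\bar\rho)$. Since
$\rho$ and $\bar\rho$ have the same kernel, lemma \ref{cw} shows that $(a)$
holds precisely when the sum has a single non-zero term. In that case
$\rho\cong\bar\rho$ by uniqueness, and the term equals $1$ precisely when $(b)$
holds.
\end{proof}

\begin{proposition}\label{groups}
If $(a)$ and $(b)$ hold then, up to exchanging $C_1$ and $C_2$, the two
coverings are as in theorem {\rm[2]}.
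\end{proposition}

\begin{proof}
\emph{First case: $G$ is abelian.} Let $H_i$ be the group of the characters
which are trivial on $N_i$. By $(a)$, $H_1$ and $H_2$ are proper subgroups of
the character group, and their union misses just one character. Hence
\[
|G|-1=|H_1|+|H_2|-|H_1\cap H_2|\le\tfrac12|G|+\tfrac12|G|-1 .
\]
Equality forces $|N_1|=|N_2|=2$ and $N_1N_2=G$. Every $c_j$ then has
$k(c_j)=1$, so both coverings have two branch points by $(b)$. We get row $1$
if $N_1=N_2$, and row $2$ otherwise.

\emph{Second case: $G$ is not abelian.} An irreducible representation of
dimension $>1$ is non-trivial on $G'$, hence on $N_1$ and $N_2$ by
(\ref{comm}). So $\rho$ has dimension $d\ge2$, and all the other irreducible
representations have dimension $1$. The regular representation is therefore
\[
\CC[G]=\CC[G/G']\oplus\rho^{\oplus d}.
\]
Put $n=|G/G'|/d$. Taking traces, we find
\[
|G|=d(d+n),\qquad
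\tr\rho(c)=
\begin{cases}
-n&\text{if } c\in G',\ c\ne1,\\
0&\text{if } c\notin G'.
\end{cases}
\]
The positive rational number $n$ is thus an algebraic integer, hence an
integer. Now $d-k(c)$ eigenvalues of $\rho(c)$ equal $1$, and the others have
real part $\ge-1$. So
\begin{equation}\label{trace}
d-2k(c)\le\tr\rho(c)\le0\qquad\text{for all }c\ne1 .
\end{equation}
In particular $k(c)\ge1$. Hence $\rho$ is faithful, and by $(b)$ each covering
has one or two branch points.

If a covering has two, then $k(c_j)=1$, and (\ref{trace}) gives $d=2$ and
$\tr\rho(c_j)=0$. So $\rho(c_j)$ has eigenvalues $1,-1$, and $c_j$ is an
involution outside $G'$. This cannot happen for both coverings, since the
character $\det\rho$ would then contradict $(a)$.

We may therefore assume that $C_1\to E_1$ has one branch point. For this
covering $c_1\in G'$ and $k(c_1)=2$, so (\ref{trace}) gives $d+n\le4$. Thus
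$(d,n)$ is $(2,1)$, $(2,2)$ or $(3,1)$, and $|G|$ is $6$, $8$ or $12$
respectively. In the last case $|G/G'|=3$. Hence $G$ is one of
$\cS_3,\cD_4,\cQ_8,\cA_4$, and the non-trivial elements of $G'$ have order
$3,2,2,2$ respectively.

If $C_2\to E_2$ also has one branch point, we get rows $5$--$8$. If it has two,
then $G$ has an involution outside $G'$. This excludes $\cQ_8$ and $\cA_4$, and
leaves rows $3$ and $4$.
\end{proof}

\begin{center}{\bf Construction}\end{center}

It remains to check that the data in the table exist and always give surfaces
with the stated properties.

\smallskip
\emph{Existence.} For one branch point, take in (\ref{riemann}) two generators
$\alpha,\beta$ of the non-abelian group $G$, and $c_1=[\alpha,\beta]^{-1}$. For
two branch points, take any involution $c_1=c_2\notin G'$, an element $\alpha$
with $G=\langle\alpha,c_1\rangle$, and $\beta=1$. The genera are given by the
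Hurwitz formula $2g(C)-2=|G|\sum(1-1/m_j)$.

\smallskip
\emph{The condition $p_g=2$.} Take any two coverings as in the theorem. In rows
$1$ and $2$, relation (\ref{riemann}) gives $c_1=c_2$. So $|N_i|=2$ and
$N_1N_2=G$, and $(a)$, $(b)$ are immediate.

In rows $3$--$8$ the group has a single irreducible representation $\rho$ of
dimension $>1$, and $N_1=G'\subset N_2$. This gives $(a)$. For $1\ne c\in G'$
the eigenvalues of $\rho(c)$ are $(e(\frac13),e(\frac23))$, $(-1,-1)$ or
$(1,-1,-1)$, so $k(c)=2$. For a non-central involution of $\cS_3$ or $\cD_4$
they are $(1,-1)$, so $k(c)=1$. Finally, the involutions $c_1,c_2$ of
$C_2\to E_2$ in row $4$ are not central. Indeed $c_1c_2$ lies in the centre
$G'\cong\ZZ/2$, so if one of them were central we would have $c_1=c_2$, and
(\ref{riemann}) would make $G$ abelian. This gives $(b)$.

\smallskip
\emph{Singularities.} These are the images of the points of $C_1\times C_2$
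with non-trivial stabilizer.
\begin{itemize}
\item In rows $2$--$4$ no element $c\ne1$ has fixed points on both curves.
\item In rows $1$, $5$, $6$ the central involution fixes respectively $4$,
$16$, $16$ points of the product, in orbits of length $1$, $4$, $4$. We get
four nodes.
\item In row $7$ a $3$-cycle fixes two points on each curve. A transposition
exchanges them, so the rotations at the two points are inverse to each other.
We get one point $\frac13(1,1)$ and one point $\frac13(1,2)$.
\item In row $8$ each of the three involutions fixes two points on each curve.
We get $12$ points in orbits of length $6$, hence two nodes.
\end{itemize}
Let $S$ be the minimal resolution of $T$. The map $C_1\times C_2\to T$ is
\'etale in codimension one, so $K_T^2=8(g(C_1)-1)(g(C_2)-1)/|G|$. Resolving a
rational double point does not change $K^2$, and resolving a point
$\frac13(1,1)$ lowers it by $\frac13$. This gives the last column.

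\smallskip
\emph{Minimality.} Since $T$ is finite over $E_1\times E_2$, it contains no
rational curve. So $S$ is minimal, and its Albanese morphism is surjective. It
is of general type because $p_g>0$ and $K_S^2>0$. By uniqueness of the minimal
model, every minimal surface birational to $T$ is isomorphic to $S$. The
projections $f_1:S\to E_1$ and $f_2:S\to E_2$ are isotrivial pencils, with
smooth fibres $C_2$ and $C_1$.

\smallskip
\emph{The canonical curves in row $2$.} Let $\omega_i$ and $\theta_i$ span the
invariant part and the $\rho$-part of $H^0(\Omega^1_{C_i})$. Then $H^0(K_S)$ is
spanned by $\omega_1\wedge\omega_2$ and $\theta_1\wedge\theta_2$. The divisor
of $\omega_i$ is the ramification divisor. The function
$(\theta_i/\omega_i)^2$ descends to a non-constant function on $E_i$, with at
most simple poles at the two branch points and no other poles. Both poles must
occur, since $E_i$ is elliptic. So $\theta_i$ and $\omega_i$ have no common
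zero, and the divisor of $\theta_i$, being invariant of degree $4$, is one free
orbit.

Hence the divisor of $\theta_1\wedge\theta_2$ on $S$ is $F_1+F_2$, where $F_i$
is a smooth fibre of $f_i$. These two curves of genus $3$ meet transversally in
$|G|=4$ points, at which $\omega_1\wedge\omega_2$ does not vanish. Thus $|K_S|$
has no fixed component, and $F_1+F_2$ is smooth at the base points. By
Bertini's theorem the general canonical curve is smooth. It is connected
because $K_S$ is nef and big, and its genus is $K_S^2+1=9$.

\smallskip
This completes the proof of theorem [2].

\section{Surfaces on which the isotriviality\\ statement holds}

Part $i)$ of theorem [3] follows from a standard base change. We use the
following inequality (\cite{Be}, \cite[III.18]{BHPV}). If a smooth projective
surface $X$ is fibred over a curve of genus $b$ with fibres of genus $g\ge2$,
then $\chi(\cO_X)\ge(g-1)(b-1)$, and equality implies that the fibration is
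isotrivial.

\begin{proof}[Proof of theorem {\rm[3]}, $i)$]
Let $m_1Y_1,\dots,m_sY_s$ be the multiple fibres of $f:S\to B$, lying over
$p_1,\dots,p_s$. The dihedral group of order $4m_j$ has two generators whose
commutator has order $m_j$. By (\ref{riemann}) there is thus a Galois covering
of $B$ branched only at $p_j$, with order $m_j$. Let $B'\to B$ be a component
of the fibre product of these $s$ coverings, and let $\delta$ be its degree.

Near a point of $Y_j$ the map $f$ is the $m_j$-th power of a holomorphic
function. So the normalization $X$ of $S\times_BB'$ is \'etale over $S$, and
$\chi(\cO_X)=\delta$. Since $2g(B')-2=\delta\sum(1-1/m_j)$, the inequality
applied to $X\to B'$ becomes
\[
\sum_{j=1}^s(g-1)\Bigl(1-\frac1{m_j}\Bigr)\le2,
\]
with equality only if $f$ is isotrivial. As $Y_j^2=0$, adjunction shows that
$K_SY_j=(2g-2)/m_j$ is even. Each summand is therefore an integer, and it is at
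least $(g-1)/2$. If $s\ge2$, or if $s=1$ and $g>3$, equality must hold.
\end{proof}

\begin{proposition}\label{others}
Let $S$ be one of the surfaces of theorem {\rm[2]}. If $E_1$ and $E_2$ are not
isogenous, then $f_1$ and $f_2$ are the only irrational pencils on $S$. If they
are isogenous, then $S$ has infinitely many non-isotrivial irrational pencils
of genus $>5$.
\end{proposition}

\begin{proof}
The map $(f_1,f_2)$ induces an isogeny $\Alb(S)\to E_1\times E_2$. If $E_1$ and
$E_2$ are not isogenous, the only elliptic subgroups of $\Alb(S)$ are the two
which are contracted in $E_1$ or in $E_2$. An irrational pencil $f:S\to B$
factors through $\Alb(S)$, and the fibres of $\Alb(S)\to B$ are unions of
translates of one of these two subgroups. So $f_1$ or $f_2$ contracts the
fibres of $f$, and $f$ is that pencil.

Otherwise there are infinitely many isogenies $u:E_1\to E_2$. The Stein
factorization of $f_2-u\circ f_1$ is an irrational pencil whose general fibre
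maps onto a translate of the graph of $u$. These pencils are distinct. Their
fibres have distinct numerical classes, because $F^2=0$ while $FF'>0$ for
fibres of two different pencils. By the Hodge index theorem only finitely many
classes satisfy $F^2=0$ and $0\le K_SF\le8$. So all but finitely many of these
pencils have genus $>5$, and by theorem [2] they are then not isotrivial.
\end{proof}

\begin{proof}[Proof of theorem {\rm[3]}, $ii)$]
Suppose that all the irrational pencils of genus $>2$ on $S$ are isotrivial.
Theorem [2], applied to $f$, puts $S$ in one of the rows $2$--$8$, and $E_1$,
$E_2$ are not isogenous by proposition \ref{others}. Conversely, by the same
proposition, the only irrational pencils on such a surface are the isotrivial
pencils $f_1$ and $f_2$.
\end{proof}

\end{document}
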